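\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Edb}{\mathbb{E}}
\newcommand{\Pdb}{\mathbb{P}}
\newcommand{\Zdb}{\mathbb{Z}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a random ergodic theorem]{A Short Proof of the Non-commutative $L^1$ Ergodic Theorem Along Sparse Random Subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be a trace-preserving Jordan isomorphism of a semifinite von Neumann algebra $(M,\tau)$, and let $n_1<n_2<\cdots$ enumerate a Bernoulli random set which contains $n$ with probability $n^{-\alpha}$, $0<\alpha<\frac12$. Cadilhac, Le Merdy and Zadeh proved that, almost surely, the averages $\frac1m\sum_{k=1}^m J^{n_k}(x)$ converge bilaterally almost uniformly for all $x\in L^1(M)$. We deduce this theorem from Yeadon's ergodic theorem by truncation and Chebyshev's inequality. A single spectral projection at each scale replaces the non-commutative Calder\'on--Zygmund decomposition, and no maximal inequality for the random averages is needed.
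\end{abstract}

\maketitle

\noindent
{\it 2020 Mathematics Subject Classification: Primary 46L53, 46L55; Secondary 46L51, 37A30}

\smallskip
\noindent
{\it Key words:} random subsequences; individual ergodic theorems; bilaterally almost uniform convergence.

\section{Introduction}\label{1}

If $T$ preserves a measure $\mu$ and $f\in L^1(\mu)$, the averages $\frac1N\sum_{n=1}^N f\circ T^n$ converge almost everywhere, by Birkhoff's theorem. Yeadon \cite{Ye} extended this result to the space $L^1(M)$ of a von Neumann algebra $M$ with a normal semifinite faithful trace $\tau$. The appropriate notion there is bilaterally almost uniform (b.a.u.) convergence. The theory for $1<p<\infty$ is due to Junge and Xu \cite{JX}.

Along sparse sequences of times, $L^1$ and $L^p$ behave differently. Averages along the squares converge for $f\in L^p$ when $p>1$ \cite{B2}, and may diverge for $f\in L^1$ \cite{BM}. Random sequences behave better. Let $(X_n)_{n\geq1}$ be independent Bernoulli variables with $\Pdb(X_n=1)=n^{-\alpha}$, and let $(n_k)_{k\geq 1}$ enumerate $\{n:X_n=1\}$. The study of ergodic averages along $(n_k)$ goes back to Bourgain \cite{B}, for $p>1$. LaVictoire \cite{LaV} treated $p=1$ for $\alpha<\frac12$, following a method of Urban and Zienkiewicz \cite{UZ}. Krause and Sun \cite{KS} made his theorem quantitative, and Burstein, Catani and Krause \cite{BCK} recently reached $\alpha=\frac12$. All of these $L^1$ proofs use a Calder\'on--Zygmund decomposition on $\Zdb$.

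In the non-commutative setting, the range $1<p<\infty$ was settled by Le Merdy and Zadeh \cite{LZ}. The endpoint theorem is due to Cadilhac, Le Merdy and Zadeh \cite{CLZ}. It states that if $J$ is a trace-preserving Jordan isomorphism of $M$ and $0<\alpha<\frac12$, then almost surely
\[
\frac1m\sum_{k=1}^m J^{n_k}(x)\longrightarrow P_1(x)\quad\text{b.a.u.}\qquad\text{for all }x\in L^1(M),
\]
where $P_1$ is the ergodic projection. Their proof rests on a weak-type $(1,1)$-maximal inequality on $\ell^1_{\Zdb}(L^1(M))$. This is obtained from Cuculescu's projections, an adaptation of the Calder\'on--Zygmund decomposition of \cite{CCAP}, and a splitting of each average into five terms. A transference principle, a Banach principle and the $L^2$ theorem of \cite{LZ} complete their argument.

The aim of this paper is to give a short proof of the same result (Theorem \ref{5Main}) which uses none of these statements. The only individual ergodic theorem that we quote is Yeadon's. The proof also shows that the exceptional null set can be chosen independently of $(M,\tau)$ and $J$, and it gives the maximal inequality as a by-product. It does not address $\alpha\geq\frac12$.

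The simplification comes from the following observation. In \cite{LaV,CLZ}, the Calder\'on--Zygmund decomposition keeps the local means of $x$ bounded at all scales simultaneously. However, the correlations of the centred variables $X_n-n^{-\alpha}$ at scale $N$ gain a power of $N$, so local means as large as a small power $N^\eta$ do no harm. By Chebyshev's inequality, the spectral projection on which a mean exceeds $N^\eta$ has trace at most $N^{-\eta}\norm{x}_1$, and this is summable along geometric sequences. Each scale can therefore be treated separately, without a stopping time. Moreover, compression by one projection preserves positivity, so the off-diagonal terms of the non-commutative decomposition never have to be estimated. The outcome is Proposition \ref{4Main}, which is the new ingredient of the paper.

The other ideas are borrowed. The overall scheme (truncate, apply Chebyshev's inequality at geometric times, fill the gaps by positivity) is Etemadi's proof of the strong law of large numbers \cite{E}. Geometric times are used for random averages in \cite{FLW,LZ}. Truncating at a height comparable to the number of selected integers, and discarding the large part by counting supports, is done in \cite{UZ,LaV,Ch,CLZ}. In particular, Christ \cite{Ch} showed that in the commutative case this truncation suffices, with no Calder\'on--Zygmund decomposition, for kernels satisfying an optimal Fourier bound. The bound available for random kernels loses a factor $\sqrt{\log N}$ (see \cite{BCK}), and Proposition \ref{4Main} serves as a substitute for Christ's hypothesis. Its proof combines the expansion of the square in \cite[Lemma 3.2]{LaV} with an average over translates, as in van der Corput's inequality and in transference arguments \cite{Ca,HLW,CLZ}. The correlation estimate, Lemma \ref{3Corr}, is LaVictoire's.

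Section \ref{2} fixes the notation and states the results that we quote. Section \ref{3} contains two elementary criteria for b.a.u.\ convergence and the correlation estimate. We prove the single-scale inequality in Section \ref{4} and the ergodic theorem in Section \ref{5}.

\section{Definitions and background}\label{2}

Throughout, $(M,\tau)$ is a tracial von Neumann algebra, meaning that $\tau$ is a normal semifinite faithful trace on $M$. We write $L^0(M)$ for the algebra of $\tau$-measurable operators and $L^p(M)$ for the associated $L^p$-spaces; see \cite{FK,PX}. We set $\norm{y}_\infty=\infty$ if $y\in L^0(M)$ is unbounded. The set of projections of $M$ is denoted by $\P(M)$, and $e^\perp=1-e$. Every countable family of projections satisfies
\begin{equation}\label{2Tr}
\tau\Bigl(\Bigl(\bigwedge_i e_i\Bigr)^\perp\Bigr)\leq\sum_i\tau(e_i^\perp).
\end{equation}
We will also use Chebyshev's inequality $\tau(\chi_{(t,\infty)}(|y|))\leq t^{-p}\norm{y}_p^p$, and the fact that
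\begin{equation}\label{2Pos}
\tau(ab)=\tau(a^{\frac12}ba^{\frac12})\geq0,\qquad a,b\in L^2(M)_+.
\end{equation}

For elements of $L^0(M)$, we say that $y_N\to y$ b.a.u.\ if there are projections $e$, with $\tau(e^\perp)$ arbitrarily small, for which $\norm{e(y_N-y)e}_\infty\to0$.

\begin{remark}\label{2Common}
By \eqref{2Tr}, the same projection $e$ can be used for countably many b.a.u.\ convergent sequences. By $\tau$-measurability, we can also require $eze$ to be bounded for all $z$ in a given countable subset of $L^0(M)$. In particular, b.a.u.\ limits are linear, and they are unchanged if the sequence is multiplied by scalars tending to $1$.
\end{remark}

A Jordan isomorphism of $M$ is a bounded linear bijection $J\colon M\to M$ which preserves adjoints and squares. Such a map is positive, unital and isometric, it sends projections to projections, and
\begin{equation}\label{2Jordan}
J(eye)=J(e)J(y)J(e),\qquad e,y\in M;
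\end{equation}
see \cite{HOS}. From now on, $J$ is a Jordan isomorphism with $\tau\circ J=\tau$. Then $J^{-1}$ is one as well, and both maps extend to positive contractions, hence isometries, of $L^1(M)$ and $L^2(M)$ \cite[Lemma 1.1]{JX}. We keep the same letters for the extensions. By density, \eqref{2Jordan} holds for $e\in M$ and $y\in L^1(M)$.

Let $A_N=\frac1N\sum_{n=1}^NJ^n$, and let $P_2$ be the orthogonal projection of $L^2(M)$ onto the fixed points of $J$.

\begin{theorem}[Yeadon \cite{Ye}]\label{2Yeadon}
For every $x\in L^1(M)$, the sequence $(A_N(x))_{N\geq1}$ converges b.a.u.\ to an element $P_1(x)$ of $L^1(M)$.
\end{theorem}

The map $P_1$ is the usual ergodic projection. Indeed, b.a.u.\ convergence implies convergence in measure (see \cite{CLS}). Thus $P_1$ is well defined, linear and positive, and it is a contraction of $L^1(M)$ by Fatou's lemma \cite[Theorem 3.5]{FK}. By the mean ergodic theorem, $P_1=P_2$ on $L^1(M)\cap L^2(M)$, and hence $P_1^2=P_1$ by density.

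Finally, fix $0<\alpha<\frac12$ and independent random variables $X_n\colon\Omega\to\{0,1\}$ on a probability space $(\Omega,\Pdb)$, with $\Pdb(X_n=1)=n^{-\alpha}$. We put
\[
Y_n=X_n-n^{-\alpha},\qquad W_N=\sum_{n=1}^Nn^{-\alpha},\qquad \kappa=1-2\alpha>0.
\]
Note that $W_N\geq N^{1-\alpha}$ and $W_N\sim(1-\alpha)^{-1}N^{1-\alpha}$. As $\sum_nW_n^{-2}\Edb(Y_n^2)<\infty$, Kolmogorov's strong law of large numbers gives
\begin{equation}\label{2SLLN}
X_1+\cdots+X_N\sim W_N\qquad\text{almost surely.}
\end{equation}
When this holds, the set $\{n:X_n=1\}$ is infinite, and we list it as $n_1<n_2<\cdots$.

\section{Preliminary results}\label{3}

\subsection{Two criteria for b.a.u.\ convergence}

For $y\in L^1(M)$ and $\delta\geq0$, define
\[
d_\delta(y)=\inf\bigl\{\tau(e^\perp)\,:\,e\in\P(M),\ \norm{eye}_\infty\leq\delta\bigr\}.
\]
This quantity plays the role of the measure of the set $\{|y|>\delta\}$. It satisfies
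\begin{align}
d_\delta(y+z)&\leq d_0(y)+d_\delta(z),\label{3Sum}\\
d_\delta(y)&\leq\delta^{-p}\norm{y}_p^p\qquad(\delta>0,\ p=1,2),\label{3Cheb}\\
d_\delta(J(y))&=d_\delta(y).\label{3Inv}
\end{align}
For \eqref{3Sum}, intersect two projections and use \eqref{2Tr}. For \eqref{3Cheb}, take $e=\chi_{[0,\delta]}(|y|)$. For \eqref{3Inv}, note that if $\norm{eye}_\infty\leq\delta$, then $\norm{J(e)J(y)J(e)}_\infty\leq\delta$ by \eqref{2Jordan}, while $\tau(J(e)^\perp)=\tau(e^\perp)$. This gives one inequality, and $J^{-1}$ gives the other.

The first criterion is the non-commutative form of the Borel--Cantelli lemma.

\begin{lemma}\label{3BC}
Let $(y_j)_{j\geq1}$ be a sequence in $L^1(M)$ such that $\sum_jd_\delta(y_j)<\infty$ for every $\delta>0$. Then $y_j\to0$ b.a.u.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, choose $1\leq j_1<j_2<\cdots$ with $\sum_{j\geq j_m}d_{1/m}(y_j)\leq2^{-m}\varepsilon$. For $j_m\leq j<j_{m+1}$, take $e_j\in\P(M)$ such that $\norm{e_jy_je_j}_\infty\leq1/m$ and $\tau(e_j^\perp)\leq d_{1/m}(y_j)+2^{-j}\varepsilon$. Then $e=\bigwedge_{j\geq j_1}e_j$ satisfies $\tau(e^\perp)\leq2\varepsilon$ and $\norm{ey_je}_\infty\to0$.
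\end{proof}

The second criterion is a squeeze lemma. All elements in its statement are self-adjoint and belong to $L^1(M)$.

\begin{lemma}\label{3Squeeze}
Suppose that for each $m\geq1$ we have $u_{m,N}\leq y_N\leq v_{m,N}$ for all sufficiently large $N$, where $u_{m,N}\to u_m$ and $v_{m,N}\to v_m$ b.a.u.\ as $N\to\infty$. If $u_m\to y$ and $v_m\to y$ in $L^1(M)$, then $y_N\to y$ b.a.u.
\end{lemma}

\begin{proof}
After passing to a subsequence in $m$, the norms $\norm{u_m-y}_1$ and $\norm{v_m-y}_1$ are summable. Then $u_m\to y$ and $v_m\to y$ b.a.u., by \eqref{3Cheb} and Lemma \ref{3BC}. By Remark \ref{2Common}, one projection $e$, with $\tau(e^\perp)$ as small as we wish, works for all the b.a.u.\ limits at hand. For self-adjoint operators, $u\leq w\leq v$ implies $\norm{w}_\infty\leq\max\{\norm{u}_\infty,\norm{v}_\infty\}$. Hence, for every $m$,
\[
\limsup_{N\to\infty}\norm{e(y_N-y)e}_\infty\leq\max\bigl\{\norm{e(u_m-y)e}_\infty,\norm{e(v_m-y)e}_\infty\bigr\}.
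\]
The right-hand side tends to $0$ as $m\to\infty$.
\end{proof}

\subsection{Correlations of the random weights}

The next estimate and its proof come from \cite[Section 4]{LaV}.

\begin{lemma}\label{3Corr}
Almost surely, there is a constant $C>0$ such that
\[
\sum_{n=1}^{N-h}Y_nY_{n+h}\leq CN^{3\kappa/4},\qquad 1\leq h<N<\infty.
\]
\end{lemma}

\begin{proof}
Fix $h<N$, split the sum in two according to the parity of $\lfloor n/h\rfloor$, and let $Z$ be either part. The indices $n$ and $n+h$ never have the same parity in this sense, so the terms of $Z$ are independent. They are centred and bounded by $1$, and $\Edb(Y_n^2Y_{n+h}^2)\leq n^{-2\alpha}$. Since $\exp(u)\leq1+u+u^2$ for $|u|\leq1$, we obtain
\[
\Edb\exp\bigl(N^{-\kappa/2}Z\bigr)\leq\exp\Bigl(N^{-\kappa}\sum_{n=1}^Nn^{-2\alpha}\Bigr)\leq\exp(1/\kappa).
\]
Thus $\Pdb(Z>N^{3\kappa/4})\leq\exp(1/\kappa-N^{\kappa/4})$. For each $N$ there are fewer than $2N$ variables $Z$, and $\sum_NN\exp(-N^{\kappa/4})<\infty$. We conclude by the classical Borel--Cantelli lemma.
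\end{proof}

\section{A single-scale inequality}\label{4}

The following deterministic inequality is the core of the proof. Up to the factor $2$, its first term is what Chebyshev's inequality would give if the iterates $J^n(y)$ were orthogonal. The second term accounts for the correlations, and it involves only the $L^1$-norm of $y$.

\begin{proposition}\label{4Main}
Let $c_1,\ldots,c_N$ be real numbers, let $\sigma=\sum_nc_n^2$, and let $\gamma>0$ satisfy $\sum_{n=1}^{N-h}c_nc_{n+h}\leq\gamma$ for $1\leq h<N$. Then for every $y\in M_+\cap L^1(M)$ and every $\delta>0$,
\[
d_\delta\Bigl(\sum_{n=1}^Nc_nJ^n(y)\Bigr)\leq\frac{2\sigma}{\delta^2}\,\norm{y}_2^2+\frac{4\sqrt{N\gamma}}{\delta}\,\norm{y}_1.
\]
\end{proposition}

\begin{proof}
Write $z=\sum_nc_nJ^n(y)$, and put $c_n=0$ for $n\notin[1,N]$. For $t>0$, set
\[
b=\sum_{m=1}^{2N}J^m(y),\qquad q=\chi_{[0,t]}(b),\qquad a_m=qJ^m(y)q.
\]
Since $b\geq0$ and $\tau(b)=2N\norm{y}_1$, we have
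\begin{equation}\label{4q}
\tau(q^\perp)\leq\frac{2N}{t}\norm{y}_1\qquad\text{and}\qquad\norm{qbq}_2^2\leq t\,\tau(b)=2Nt\norm{y}_1.
\end{equation}

For $1\leq k\leq N$, we have $qJ^k(z)q=\sum_{m=1}^{2N}c_{m-k}a_m$. Therefore
\[
\sum_{k=1}^N\norm{qJ^k(z)q}_2^2\leq\sum_{k\in\Zdb}\Bignorm{\sum_{m=1}^{2N}c_{m-k}a_m}_2^2=\sum_{l,m=1}^{2N}\Bigl(\sum_{k\in\Zdb}c_{l-k}c_{m-k}\Bigr)\tau(a_la_m).
\]
The inner sum equals $\sigma$ if $l=m$, and is at most $\gamma$ otherwise. The $a_m$ are positive, so $\tau(a_la_m)\geq0$ by \eqref{2Pos}. Moreover $\sum_{l,m}\tau(a_la_m)=\norm{qbq}_2^2$. It follows that
\[
\sum_{k=1}^N\norm{qJ^k(z)q}_2^2\leq\sigma\sum_{m=1}^{2N}\norm{a_m}_2^2+\gamma\norm{qbq}_2^2\leq2N\bigl(\sigma\norm{y}_2^2+\gamma t\norm{y}_1\bigr).
\]
Hence, for some $k$, the element $w=J^k(z)$ satisfies $\norm{qwq}_2^2\leq2\sigma\norm{y}_2^2+2\gamma t\norm{y}_1$.

Since $q(w-qwq)q=0$, we have $d_0(w-qwq)\leq\tau(q^\perp)$. By \eqref{3Sum}--\eqref{3Inv} and \eqref{4q},
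\[
d_\delta(z)=d_\delta(w)\leq\tau(q^\perp)+\frac{\norm{qwq}_2^2}{\delta^2}\leq\frac{2\sigma}{\delta^2}\norm{y}_2^2+\Bigl(\frac{2N}{t}+\frac{2\gamma t}{\delta^2}\Bigr)\norm{y}_1.
\]
The choice $t=\delta\sqrt{N/\gamma}$ gives the result.
\end{proof}

\section{The individual random ergodic theorem}\label{5}

We compare the random averages with their expectations. These are, respectively,
\[
R_N=\frac1{W_N}\sum_{n=1}^NX_nJ^n\qquad\text{and}\qquad B_N=\frac1{W_N}\sum_{n=1}^Nn^{-\alpha}J^n.
\]
The latter are handled by the usual Abel summation, as in \cite[Lemma 4.2]{LZ}.

\begin{lemma}\label{5Mean}
For every $x\in L^1(M)$, we have $B_N(x)\to P_1(x)$ b.a.u.
\end{lemma}

\begin{proof}
The identity
\[
B_N=\frac{N^{1-\alpha}}{W_N}\,A_N+\sum_{k=1}^{N-1}\frac{k\bigl(k^{-\alpha}-(k+1)^{-\alpha}\bigr)}{W_N}\,A_k
\]
expresses $B_N$ as a convex combination of $A_1,\ldots,A_N$, in which the weight of each fixed $A_k$ tends to $0$ as $N\to\infty$. By Theorem \ref{2Yeadon} and Remark \ref{2Common}, there are projections $e$, with $\tau(e^\perp)$ arbitrarily small, such that the numbers $\norm{e(A_k(x)-P_1(x))e}_\infty$ are finite and tend to $0$. For such $e$, we get $\norm{e(B_N(x)-P_1(x))e}_\infty\to0$.
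\end{proof}

We can now prove the main theorem of \cite{CLZ}. Recall from Section \ref{2} that $P_1$ is the contractive projection of $L^1(M)$ which agrees with $P_2$ on $L^1(M)\cap L^2(M)$.

\begin{theorem}\label{5Main}
Let $0<\alpha<\frac12$. There is a measurable set $\Omega'\subset\Omega$ of probability one with the following property. If $\omega\in\Omega'$, if $J$ is a trace-preserving Jordan isomorphism of a tracial von Neumann algebra $(M,\tau)$, and if $x\in L^1(M)$, then
\begin{itemize}
\item[(1)] $\displaystyle\frac1{W_N}\sum_{n=1}^NX_n(\omega)J^n(x)\longrightarrow P_1(x)$ b.a.u.\ as $N\to\infty$;
\item[(2)] $\displaystyle\frac1m\sum_{k=1}^mJ^{n_k(\omega)}(x)\longrightarrow P_1(x)$ b.a.u.\ as $m\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Omega'$ be the event on which \eqref{2SLLN} and the conclusion of Lemma \ref{3Corr} hold, and fix $\omega\in\Omega'$. The average in (2) equals $m^{-1}W_{n_m}R_{n_m}(x)$, and $m^{-1}W_{n_m}\to1$ by \eqref{2SLLN}. By Remark \ref{2Common}, it is thus enough to prove (1), and we may assume that $x\geq0$. For $t>0$, let $x_t=x\chi_{[0,t]}(x)$.

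\smallskip
\noindent{\it Step 1: geometric times.} Fix $\rho>1$. For $j\geq1$, set
\[
N_j=\lfloor\rho^j\rfloor,\qquad t_j=\rho^{(1-\alpha)j},\qquad r_j=R_{N_j}(x)-B_{N_j}(x_{t_j}),
\]
so that $t_j$ is comparable to $W_{N_j}$. We claim that for every $\delta>0$,
\begin{equation}\label{5Sum}
\sum_{j=1}^\infty d_\delta(r_j)\lesssim\norm{x}_1.
\end{equation}
Here and below, implied constants depend only on $\alpha$, $\omega$, $\rho$ and $\delta$.

To see this, write
\[
r_j=R_{N_j}(x-x_{t_j})+\frac1{W_{N_j}}\sum_{n=1}^{N_j}Y_nJ^n(x_{t_j}).
\]
The first term is a linear combination of $X_1+\cdots+X_{N_j}\lesssim t_j$ iterates of $x-x_{t_j}$, and $d_0(x-x_{t_j})\leq\tau(\chi_{(t_j,\infty)}(x))$. By \eqref{3Sum} and \eqref{3Inv},
\[
d_0\bigl(R_{N_j}(x-x_{t_j})\bigr)\lesssim t_j\,\tau\bigl(\chi_{(t_j,\infty)}(x)\bigr).
\]
To the second term we apply Proposition \ref{4Main}, with $N=N_j$ and $c_n=Y_n/W_N$. Since $Y_n^2\leq X_n+n^{-\alpha}$, we have $\sigma\lesssim t_j^{-1}$. By Lemma \ref{3Corr} and the bound $W_N^2\geq N^{1+\kappa}$, we may take $\gamma=CN^{-1-\kappa/4}$. Using \eqref{3Sum} again, we arrive at
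\[
d_\delta(r_j)\lesssim t_j\,\tau\bigl(\chi_{(t_j,\infty)}(x)\bigr)+t_j^{-1}\norm{x_{t_j}}_2^2+N_j^{-\kappa/8}\norm{x}_1.
\]
The series $\sum_jN_j^{-\kappa/8}$ converges, because $\alpha<\frac12$. The first two terms, summed over $j$, give $\tau(F(x))$, where
\[
F(s)=\sum_{j\,:\,t_j<s}t_j+\sum_{j\,:\,t_j\geq s}\frac{s^2}{t_j},\qquad s\geq0.
\]
Both sums are geometric, with all terms at most $s$, so $F(s)\lesssim s$. This proves \eqref{5Sum}. By Lemma \ref{3BC}, $r_j\to0$ b.a.u.

\smallskip
\noindent{\it Step 2: all times.} Fix an integer $m\geq1$ and apply Step 1 with $\rho=1+\frac1m$. For $N\geq2$, let $j=j(N)$ be the index such that $N_j\leq N<N_{j+1}$. Since $W_{N_{j+1}}/W_{N_j}\to\rho^{1-\alpha}<\rho$, we have $W_{N_{j+1}}\leq\rho W_{N_j}$ for large $N$. For large $N$ we also have $t_j\geq m$, so that $x_m\leq x_{t_j}$. The positivity of $J$ then gives
\[
\frac{B_{N_j}(x_m)+r_j}{\rho}\leq\frac{R_{N_j}(x)}{\rho}\leq R_N(x)\leq\rho R_{N_{j+1}}(x)\leq\rho\bigl(B_{N_{j+1}}(x)+r_{j+1}\bigr).
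\]
By Step 1 and Lemma \ref{5Mean}, the two outer terms converge b.a.u., as $N\to\infty$, to
\[
u_m=\Bigl(1+\frac1m\Bigr)^{-1}P_1(x_m)\qquad\text{and}\qquad v_m=\Bigl(1+\frac1m\Bigr)P_1(x).
\]
Since $\norm{x-x_m}_1\to0$, both $u_m$ and $v_m$ tend to $P_1(x)$ in $L^1(M)$. Lemma \ref{3Squeeze} shows that $R_N(x)\to P_1(x)$ b.a.u.
\end{proof}

\begin{remark}
The weak-type $(1,1)$-maximal inequality for $(R_N)_{N\geq1}$, proved in \cite{CLZ}, also follows from \eqref{5Sum}. Let $\omega\in\Omega'$ and $x\in L^1(M)_+$, and take $\rho=2$ and $\delta=1$. By \eqref{5Sum} and \eqref{2Tr}, there is a projection $e$ with $\tau(e^\perp)\lesssim\norm{x}_1$ and $\sup_j\norm{er_je}_\infty\leq1$. Yeadon's maximal inequality \cite{Ye} provides a projection $f$ with $\tau(f^\perp)\lesssim\norm{x}_1$ and $\sup_N\norm{fA_N(x)f}_\infty\leq1$. By convexity, the same bound holds for $B_N(x)$. If $2^{j-1}\leq N\leq2^j$, then
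\[
0\leq R_N(x)\leq2R_{2^j}(x)\leq2\bigl(B_{2^j}(x)+r_j\bigr).
\]
Thus $g=e\wedge f$ satisfies $\sup_N\norm{gR_N(x)g}_\infty\leq4$. Given $\lambda>0$, we apply this to $4x/\lambda$ and obtain a projection $g$ such that $\tau(g^\perp)\lesssim\norm{x}_1/\lambda$ and $\sup_N\norm{gR_N(x)g}_\infty\leq\lambda$. A general $x\in L^1(M)$ is handled by splitting it into four positive parts.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B} J. Bourgain, {\it On the maximal ergodic theorem for certain subsets of the integers}, Israel J. Math. 61 (1988), 39--72.

\bibitem{B2} J. Bourgain, {\it Pointwise ergodic theorems for arithmetic sets}, Publ. Math. Inst. Hautes \'Etudes Sci. 69 (1989), 5--45.

\bibitem{BM} Z. Buczolich and R. D. Mauldin, {\it Divergent square averages}, Ann. of Math. (2) 171 (2010), 1479--1530.

\bibitem{BCK} W. Burstein, L. Catani and B. Krause, {\it Pointwise convergence of random ergodic averages at the $L^1$ endpoint}, preprint (2026), arXiv:2610.04106.

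\bibitem{CCAP} L. Cadilhac, J. M. Conde-Alonso and J. Parcet, {\it Spectral multipliers in group algebras and noncommutative Calder\'on--Zygmund theory}, J. Math. Pures Appl. 163 (2022), 450--472.

\bibitem{CLZ} L. Cadilhac, C. Le Merdy and S. Zadeh, {\it A non-commutative individual ergodic theorem along sparse random subsequences}, preprint (2026), arXiv:2609.07970.

\bibitem{Ca} A. P. Calder\'on, {\it Ergodic theory and translation-invariant operators}, Proc. Nat. Acad. Sci. U.S.A. 59 (1968), 349--353.

\bibitem{CLS} V. Chilin, S. Litvinov and A. Skalski, {\it A few remarks in non-commutative ergodic theory}, J. Operator Theory 53 (2005), 331--350.

\bibitem{Ch} M. Christ, {\it A weak type $(1,1)$ inequality for maximal averages over certain sparse sequences}, preprint (2011), arXiv:1108.5664.

\bibitem{E} N. Etemadi, {\it An elementary proof of the strong law of large numbers}, Z. Wahrsch. Verw. Gebiete 55 (1981), 119--122.

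\bibitem{FK} T. Fack and H. Kosaki, {\it Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. 123 (1986), 269--300.

\bibitem{FLW} N. Frantzikinakis, E. Lesigne and M. Wierdl, {\it Random sequences and pointwise convergence of multiple ergodic averages}, Indiana Univ. Math. J. 61 (2012), 585--617.

\bibitem{HOS} H. Hanche-Olsen and E. St{\o}rmer, {\it Jordan operator algebras}, Pitman, Boston, 1984.

\bibitem{HLW} G. Hong, B. Liao and S. Wang, {\it Noncommutative maximal ergodic inequalities associated with doubling conditions}, Duke Math. J. 170 (2021), 205--246.

\bibitem{JX} M. Junge and Q. Xu, {\it Noncommutative maximal ergodic theorems}, J. Amer. Math. Soc. 20 (2007), 385--439.

\bibitem{KS} B. Krause and Y.-C. Sun, {\it Quantitative convergence for sparse ergodic averages in $L^1$}, preprint (2025), arXiv:2504.12510.

\bibitem{LaV} P. LaVictoire, {\it An $L^1$ ergodic theorem for sparse random subsequences}, Math. Res. Lett. 16 (2009), 849--859.

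\bibitem{LZ} C. Le Merdy and S. Zadeh, {\it Pointwise convergence for random ergodic averages in non-commutative $L^p$-spaces}, preprint (2026), arXiv:2604.25029.

\bibitem{PX} G. Pisier and Q. Xu, {\it Non-commutative $L^p$-spaces}, Handbook of the geometry of Banach spaces, Vol. 2, North-Holland, Amsterdam, 2003, 1459--1517.

\bibitem{UZ} R. Urban and J. Zienkiewicz, {\it Weak type $(1,1)$ estimates for a class of discrete rough maximal functions}, Math. Res. Lett. 14 (2007), 227--237.

\bibitem{Ye} F. J. Yeadon, {\it Ergodic theorems for semifinite von Neumann algebras. I}, J. London Math. Soc. (2) 16 (1977), 326--332.

\end{thebibliography}

\end{document}
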